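\documentclass[11pt,letterpaper]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{propo}{Proposition}[section]
\newtheorem{lemma}[propo]{Lemma}
\newtheorem{thm}[propo]{Theorem}
\numberwithin{equation}{section}

\def\E{{\mathbb E}}
\def\prob{{\mathbb P}}
\def\tprob{\widetilde{\mathbb P}}
\def\cX{{\cal X}}
\def\cC{{\cal C}}
\def\cL{{\cal L}}
\def\cN{{\cal N}}
\def\meas{{\sf M}}
\def\F{{\sf F}}
\def\T{{\sf T}}
\def\W{{\sf W}}
\def\de{{\rm d}}
\def\hmu{\widehat{\mu}}
\def\hnu{\widehat{\nu}}
\def\unu{\underline{\nu}}
\def\da{{\partial a}}
\def\di{{\partial i}}
\def\dn{{\partial n}}
\def\eps{\epsilon}

\begin{document}

\title{A Short Proof of Density Evolution\\ for Random Sparse Observations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A vector of $n$ iid discrete variables is observed through order $n$ noisy measurements, each involving a few coordinates chosen at random. In addition, a fraction $\theta$ of the coordinates is disclosed. Montanari proved that, for almost every $\theta$ and along a subsequence of sizes, the posterior marginals are distributed according to a mixture of fixed points of density evolution.

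We give a short, self-contained proof of this theorem. It rests on an entropy inequality and on the fact that Bayes' rule is Lipschitz in the prior when the error is averaged over the data. The proof needs no assumption on the noise, so it also covers noiseless measurements, and it gives an explicit rate in the fixed point equation.
\end{abstract}

\section{Introduction}

Density evolution is the distributional recursion that tracks belief propagation (BP) on a large sparse random graph \cite{RU08}. By construction it describes an algorithm. The main theorem of Montanari \cite[Theorem 2.4]{Mon08} says that it also constrains optimal inference. Once a small random fraction of the hidden variables is revealed, the true posterior marginals are asymptotically iid samples from a (possibly random) fixed point of the recursion. This holds however many fixed points there are, and whether or not BP finds the right one.

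This paper proves that theorem from two elementary lemmas, one cavity step and a four-line computation. The two supporting theorems of \cite{Mon08}, on correlations and on the BP equations, come out along the way. The hypothesis of `soft noise' made in \cite{Mon08} is never used. Noiseless parity checks and group tests, which it excludes, are therefore covered.

The rest of the introduction reviews earlier arguments and outlines ours. Section \ref{sec:Def} contains the statements, and Sections \ref{sec:Corr} to \ref{sec:DE} the proofs.

\subsection{Earlier work}

{\bf The original proof.} In \cite{Mon08}, pair correlations are bounded by differentiating an entropy, and $k$-point correlations by a computation with replica overlaps. The BP equations are obtained from worst-case likelihood ratios, which requires soft noise and exponential moments of neighborhood sizes. Four further lemmas control the removal of a variable or of an observation. The fixed point property then follows from de Finetti's theorem and three limit computations that compare systems of different sizes. We keep the perturbation and the idea of removing one variable, and dispense with the rest.

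\medskip
{\bf Later cavity arguments.} The closest result we know is due to Coja-Oghlan, Krzakala, Perkins and Zdeborov\'a \cite[Section 3.6]{CKPZ18}. They show that the empirical distribution of the marginals is an approximate fixed point, in planted models with a uniform prior, fixed arity and positive weights obeying symmetry conditions. We follow them in working with the empirical distribution. Their proof needs a separate lemma on the stability of this distribution under local changes. It is based on \cite[Lemma 3.1]{CP18}, which uses positivity of the weights and a regularity lemma for measures. For the two-community block model, Dominguez and Mourrat \cite{DM24} obtain a fixed point from the multioverlap concentration theorem of Barbier and Panchenko \cite{BP22}. That route uses a different perturbation and yields a single fixed point, which neither \cite{Mon08} nor the present paper claims.

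\medskip
{\bf Borrowed tools.} Lemma \ref{lemma:Pin} is a form of the pinning lemma of Montanari \cite{Mon08} and Raghavendra and Tan \cite{RT12}. The telescoping proof for $k$ points is essentially that of Manurangsi and Raghavendra \cite{MR17}. Lemma \ref{lemma:Bayes} is an integrated version of standard bounds on the stability of posteriors, see e.g.\ \cite{Spr20}. Testing the defect of a mean-field equation against itself is a device we take from Chatterjee's treatment of the Curie--Weiss model \cite{Cha07}. We prove all three in the form needed. What is new is the way they are combined, in particular in Proposition \ref{propo:Cavity}.

\subsection{An informal overview}

Remove one variable, together with the observations that involve it. Its neighbors are uniformly random in what remains, so by pinning their joint law $\pi$ is close to the product $\pi'$ of their marginals. Putting the removed observations back amounts to one application of Bayes' rule, and the following principle applies.
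\begin{quote}\emph{If two priors are at total variation distance $\delta$, then, for any channel, the two posteriors are at mean distance at most $2\delta$.}\end{quote}
We may thus compute with $\pi'$ instead of $\pi$. We do so after adding to the list of neighbors one more uniformly random variable, a \emph{spectator}. Under $\pi'$, the removed variable is updated by BP, while the spectator learns nothing. A single estimate therefore gives both facts that we need.
\begin{quote}\emph{The marginal of the removed variable is nearly a sample from density evolution applied to the empirical distribution of the other marginals. Moreover, that empirical distribution hardly notices the removal.}\end{quote}
The defect in the fixed point equation is then an average of $n$ terms, each of which is nearly orthogonal to any Lipschitz function of the empirical distribution. Since the defect is itself such a function, it is small.

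\section{Definitions and main results}\label{sec:Def}

We write $\|\cdot\|$ for total variation distance (half the $\ell_1$ distance), and $\meas(\Omega)$ for the set of probability distributions on a finite set $\Omega$, with this metric.

\subsection{The observation model}

Fix $\alpha,\gamma>0$, a finite alphabet $\cX$, and $p\in\meas(\cX)$ with entropy $H$ (in nats). For $n\ge\max(2,\gamma)$, let $G$ be the random bipartite graph with variable nodes $[n]$ and $m=\lfloor\alpha n\rfloor$ function nodes, whose edges are present independently with probability $\gamma/n$. Neighborhoods in $G$ are denoted by $\di$ and $\da$.

The hidden variables $X_1,\dots,X_n$ are iid with law $p$ and independent of $G$. Given $G$ and $X$, we draw independent observations
\[
Y_a\sim Q^{(|\da|)}(\,\cdot\,|X_{\da})\,,\qquad Z_i\sim R(\,\cdot\,|X_i)\,.
\]
Here $R$ and $Q^{(k)}$, $k\ge 0$, are arbitrary probability kernels, with $Q^{(k)}$ symmetric in its $k$ inputs. For $\theta\in[0,1]$, let $Z_i(\theta)$ equal $(Z_i,X_i)$ with probability $\theta$ and $(Z_i,\ast)$ otherwise, independently for each $i$. Call $R^\theta$ the kernel from $X_i$ to $Z_i(\theta)$. The posterior marginals and their empirical distribution are
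\[
\mu_i^\theta=\prob\{X_i=\,\cdot\,|G,Y,Z(\theta)\}\,,\qquad \hmu^\theta=\frac1n\sum_{i=1}^n\delta_{\mu_i^\theta}\,.
\]
For $j\ne i$, the cavity marginal $\mu_j^{\theta,(i)}$ is defined like $\mu_j^\theta$, but with $Z_i(\theta)$ and $Y_{\di}$ withheld.

The measure $\hmu^\theta$ belongs to the space $\meas^2(\cX)$ of probability measures on $\meas(\cX)$. This space is compact for weak convergence, which is metrized by the Wasserstein distance $\W(\rho,\rho')=\min\E\|\nu-\nu'\|$, the minimum being over couplings of $\nu\sim\rho$ and $\nu'\sim\rho'$. Let $\cL$ be the set of $1$-Lipschitz functions $f:\meas(\cX)\to[0,1]$, and write $\rho(f)=\int f\,\de\rho$.

Expectations include the graph unless otherwise stated. The letter $C$ denotes constants that depend only on $\alpha$, $\gamma$ and $|\cX|$.

\subsection{Belief propagation and density evolution}\label{sec:BP}

Let $K$ be a channel (a probability kernel) with finite input set $\Omega$. It has densities $\kappa(w|\omega)$ with respect to $\lambda=\sum_\omega K(\,\cdot\,|\omega)$. For a prior $\pi\in\meas(\Omega)$, we write $\pi K$ for the law of the output and $\pi_w(\omega)\propto\pi(\omega)\kappa(w|\omega)$ for the posterior. If the normalization vanishes, we set $\pi_w=\pi$.

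Given integers $k_1,\dots,k_d\ge 0$, the \emph{star channel} takes as input a root value $x$ and leaf values $x_{al}$, for $a\le d$ and $l\le k_a$. Its output $w=(y_1,\dots,y_d,z)$ has independent components $y_a\sim Q^{(k_a+1)}(\,\cdot\,|x,x_{a1},\dots,x_{ak_a})$ and $z\sim R^\theta(\,\cdot\,|x)$. Given messages $\unu=(\nu_{al})$ in $\meas(\cX)$, let $\F(\unu;w)$ be the posterior of the root under the product prior
\begin{equation}\label{eq:Prior}
p\otimes\bigotimes_{a,l}\nu_{al}\,.
\end{equation}
This is the BP update. Indeed, writing $q$ and $r^\theta$ for the densities of the kernels,
\[
\F(\unu;w)(x)\propto p(x)\,r^\theta(z|x)\prod_{a=1}^d\ \sum_{x_{a1},\dots,x_{ak_a}}q(y_a|x,x_{a1},\dots,x_{ak_a})\prod_{l=1}^{k_a}\nu_{al}(x_{al})\,.
\]

For $\rho\in\meas^2(\cX)$, let $\T_{\theta,d}\,\rho$ be the law of $\F(\unu;w)$ in the following experiment. The $k_a$ are iid Poisson$(\gamma)$, the $\nu_{al}$ are iid with law $\rho$, and $w$ is the output of the star channel on an input drawn from (\ref{eq:Prior}). The \emph{density evolution operator} $\T_\theta$ is the average of $\T_{\theta,d}$ over $d\sim{\rm Poisson}(\alpha\gamma)$. A \emph{fixed point} is a solution of $\T_\theta\rho=\rho$.

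This is the recursion of \cite[Section 2.2]{Mon08}. There the law of the messages and the law of the observations are specified, and their joint law is left implicit. The two are dependent, since a message and the adjacent observation concern the same hidden variable, and we have written down the joint law that BP produces. To see this in the usual form, note that every $\T_\theta\rho$, and hence every fixed point, has barycenter $p$. For $\rho$ with barycenter $p$, our experiment draws the inputs iid from $p$, passes them through the channel, and gives a leaf with value $x$ a message with law $\nu(x)\rho(\de\nu)/p(x)$, as in \cite[Section 2.2]{CKPZ18}.

\subsection{Main results}

The first two statements are Theorems 2.2 and 2.3 of \cite{Mon08}. The first has a smaller constant, and the second has no hypothesis on the noise.

\begin{thm}\label{thm:Corr}
Fix any graph $G$, and let $\tprob_{i_1\dots i_k}$ be the law of $(X_{i_1},\dots,X_{i_k})$ given $Y$ and $Z(\theta)$. If $I_1,\dots,I_k$ are iid uniform in $[n]$, then for all $\eps\in[0,1]$
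\[
\int_0^\eps\E\big\|\tprob_{I_1\dots I_k}-\tprob_{I_1}\otimes\cdots\otimes\tprob_{I_k}\big\|\,\de\theta\le\frac k2\sqrt{H\eps/n}\,.
\]
If the indices are conditioned to be distinct, the bound holds with an extra factor $\big(n^k(n-k)!/n!\big)^{1/2}$.
\end{thm}

\begin{thm}\label{thm:BP}
For $i\in[n]$, let $\F_i^\theta$ be the BP update computed from the observations $(Y_{\di},Z_i(\theta))$ and the messages $\mu_j^{\theta,(i)}$, with $a\in\di$ and $j\in\da\setminus i$. Then
\[
\int_0^1\E\|\mu_i^\theta-\F_i^\theta\|\,\de\theta\le\frac{C}{\sqrt n}\,.
\]
\end{thm}

The main theorem is the next one. Part $(b)$ is \cite[Theorem 2.4]{Mon08}, for arbitrary kernels and continuous test functions. Part $(a)$ is a version for finite $n$.

\begin{thm}\label{thm:Main}
$(a)$ For every $f\in\cL$,
\begin{equation}\label{eq:Rate}
\int_0^1\E\Big\{\big[\hmu^\theta(f)-(\T_\theta\hmu^\theta)(f)\big]^2\Big\}\,\de\theta\le\frac{C}{\sqrt n}\,.
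\end{equation}
$(b)$ Let $\cN$ be any infinite set of sizes. For almost every $\theta\in[0,1]$ there are an infinite set $\cN_\theta\subseteq\cN$ and a probability measure $S_\theta$ on $\meas^2(\cX)$, supported on the fixed points of $\T_\theta$, with the following property. For all $k$, all distinct $i(1),\dots,i(k)$ and all continuous $\varphi:\meas(\cX)^k\to{\mathbb R}$,
\begin{equation}\label{eq:Main}
\lim_{n\in\cN_\theta}\E\,\varphi\big(\mu^\theta_{i(1)},\dots,\mu^\theta_{i(k)}\big)=\int\Big\{\int\varphi\;\de\rho^{\otimes k}\Big\}\,S_\theta(\de\rho)\,.
\end{equation}
\end{thm}

Until Section \ref{sec:Limit} we take $\theta$ to be uniformly random in $[0,1]$ and known to the observer. Thus $\E$ includes the integral over $\theta$, and we drop $\theta$ from the superscripts.

\section{Proof of Theorem \ref{thm:Corr} (correlations)}\label{sec:Corr}

\begin{lemma}\label{lemma:Pin}
Let $X_1,\dots,X_N$ be $\cX$-valued random variables, each of entropy at most $H$, and let $D$ be any random variable. Independently of these, draw $\theta$ uniformly in $[0,1]$, and then a set $U\subseteq[N]$ containing each index independently with probability $\theta$. Let $\tprob$ denote conditional laws given $(D,\theta,U,X_U)$. If $I_1,\dots,I_k$ are iid uniform in $[N]$ and independent of everything else, then
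\[
\E\Big\{\big\|\tprob_{I_1\dots I_k}-\tprob_{I_1}\otimes\cdots\otimes\tprob_{I_k}\big\|^2\Big\}\le\frac{k^2H}{4(N+1)}\,.
\]
\end{lemma}

\begin{proof}
Given $U$, the value of $\theta$ carries no information about $(X,D)$. Given its size, $U$ is a uniformly random set. The size itself is uniform on $\{0,\dots,N\}$, because $\binom Ns\int_0^1\theta^s(1-\theta)^{N-s}\de\theta=1/(N+1)$.

Let $U_s$ be a uniformly random subset of $[N]$ of size $\min(s,N)$, and put $h(s)=H(X_{I_1}|X_{U_s})\in[0,H]$. Here and below, entropies are also conditional on $D$ and on the random indices and sets. The set $U_s\cup\{I_1,\dots,I_l\}$ has at most $s+l$ elements and a permutation invariant law. By adding random elements, we can enlarge it to a copy of $U_{s+l}$ that is independent of $I_{l+1}$. Since conditioning reduces entropy,
\[
H(X_{I_{l+1}}|X_{U_s},X_{I_1},\dots,X_{I_l})\ge h(s+l)\,.
\]
By the chain rule, the mean relative entropy of $\tprob_{I_1\dots I_k}$ with respect to the product of its marginals, given $|U|=s$, is therefore
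\[
k\,h(s)-H(X_{I_1},\dots,X_{I_k}|X_{U_s})\le\sum_{l=0}^{k-1}\big[h(s)-h(s+l)\big]\,.
\]
The sum $\sum_{s=0}^N[h(s)-h(s+l)]$ telescopes and is at most $lH$. Averaging over $s$, the mean relative entropy is at most $\binom k2H/(N+1)$. Pinsker's inequality bounds the squared total variation distance by half the relative entropy, and the claim follows.
\end{proof}

\begin{proof}[Proof (Theorem \ref{thm:Corr})]
Apply the lemma with $N=n$ and $D=(Y,Z)$, and use Cauchy--Schwarz. Conditioning on distinct indices multiplies the second moment by at most $n^k(n-k)!/n!$, the inverse of the probability of this event.
\end{proof}

\section{Proof of Theorem \ref{thm:BP} (BP equations)}\label{sec:Cavity}

\subsection{The effect of changing the prior}

\begin{lemma}\label{lemma:Bayes}
For any channel $K$ with finite input set $\Omega$, any $\pi,\pi'\in\meas(\Omega)$ and any $1$-Lipschitz $g:\meas(\Omega)\to[0,1]$,
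\begin{align}
\int\|\pi_w-\pi'_w\|\;\pi K(\de w)&\le2\,\|\pi-\pi'\|\,,\label{eq:Bayes1}\\
\Big|\int g(\pi_w)\;\pi K(\de w)-\int g(\pi'_w)\;\pi'K(\de w)\Big|&\le3\,\|\pi-\pi'\|\,.\label{eq:Bayes2}
\end{align}
\end{lemma}

\begin{proof}
Let $u(w)=\sum_\omega\pi(\omega)\kappa(w|\omega)$ be the density of $\pi K$, and define $u'$ likewise. Then $\|\pi K-\pi'K\|=\frac12\int|u-u'|\,\de\lambda\le\|\pi-\pi'\|$. By Bayes' rule,
\[
u(w)\big[\pi_w(\omega)-\pi'_w(\omega)\big]=\big[\pi(\omega)-\pi'(\omega)\big]\kappa(w|\omega)+\big[u'(w)-u(w)\big]\pi'_w(\omega)\,.
\]
Take absolute values, sum over $\omega$ and integrate with respect to $\lambda$ to get (\ref{eq:Bayes1}). For (\ref{eq:Bayes2}), replace first $\pi_w$ by $\pi'_w$, and then $\pi K$ by $\pi'K$.
\end{proof}

\subsection{The cavity step}

We remove variable node $n$. Let $\cC$ be the $\sigma$-field generated by
\[
\theta\,,\qquad\dn\,,\qquad(\da,Y_a)_{a\notin\dn}\,,\qquad(Z_j(\theta))_{j<n}\,.
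\]
It does not reveal the other neighbors of the function nodes in $\dn$. For $j<n$, set
\[
\nu_j=\prob\{X_j=\,\cdot\,|\cC\}=\mu_j^{(n)}\,,\qquad\hnu=\frac1{n-1}\sum_{j<n}\delta_{\nu_j}\,.
\]
We write $\E_d$ for expectation conditional on $|\dn|=d$.

\begin{propo}\label{propo:Cavity}
For all $d\le m$ and $f\in\cL$, each of the quantities
\[
(i)\ \ \E_d\|\mu_n-\F_n\|\,,\qquad(ii)\ \ \E_d\W(\hmu,\hnu)\,,\qquad(iii)\ \ \E_d\big|\E\{f(\mu_n)|\cC\}-(\T_{\theta,d}\,\hnu)(f)\big|
\]
is at most $C(1+d)/\sqrt n$.
\end{propo}

\begin{proof}
Given $\cC$ and $X$, each set $\da\setminus n$, $a\in\dn$, contains each $j<n$ independently with probability $\gamma/n$. Replace these sets by independent lists $J_{a1},\dots,J_{ak_a}$, each made of a Poisson$(\gamma)$ number of iid uniform indices in $[n-1]$, and let $Y_a$ observe $(X_n,X_{J_{a1}},\dots,X_{J_{ak_a}})$. The multiplicities of the indices in such a list are iid Poisson$(\gamma/(n-1))$, and this law is within $C/n^2$ of Bernoulli$(\gamma/n)$ in total variation. Given $\cC$, the two systems can thus be coupled so that their graphs and observations, and hence their posteriors, agree except with probability $Cd/n$. All the variables in $(i)$--$(iii)$ lie in $[0,1]$, so it suffices to treat the new system.

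Draw one more independent uniform index $I\in[n-1]$, the spectator. Let $\pi$ be the law of $\big(X_n,(X_{J_{al}})_{a,l},X_I\big)$ given $(\cC,J,I)$, and let
\[
\pi'=p\otimes\bigotimes_{a,l}\nu_{J_{al}}\otimes\nu_I\,.
\]
Under $\pi$, the coordinate $X_n$ has law $p$ and is independent of the others. Apply Lemma \ref{lemma:Pin} conditionally on $\dn$ and on the $k_a$, with $N=n-1$, with $k=1+\sum_ak_a$, and with $D$ consisting of $(\da,Y_a)_{a\notin\dn}$ and $(Z_j)_{j<n}$. We get
\begin{equation}\label{eq:Close}
\E_d\|\pi-\pi'\|\le\frac{1+\gamma d}{2}\sqrt{H/n}\,.
\end{equation}

The observations not yet used are $w=(Y_{\dn},Z_n(\theta))$. They are the output of a star channel $K$, which we regard as ignoring the extra input $X_I$. The first and last marginals of the two posteriors are
\[
\mu_n\ \mbox{ and }\ \mu_I\quad\mbox{for }\pi_w\,,\qquad\qquad\F_n\ \mbox{ and }\ \nu_I\quad\mbox{for }\pi'_w\,.
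\]
Hence, by (\ref{eq:Bayes1}), both $\E_d\|\mu_n-\F_n\|$ and $\E_d\|\mu_I-\nu_I\|$ are at most $2\,\E_d\|\pi-\pi'\|$. In view of (\ref{eq:Close}), the first bound gives $(i)$. The second gives $(ii)$, because
\[
\W(\hmu,\hnu)\le\frac1n+\frac1{n-1}\sum_{j<n}\|\mu_j-\nu_j\|\,.
\]

Finally, by (\ref{eq:Bayes2}), $\E\{f(\mu_n)|\cC,J,I\}$ is within $3\|\pi-\pi'\|$ of $\int f\big(\F((\nu_{J_{al}});w)\big)\,\pi'K(\de w)$. Given $\cC$, the $k_a$ are iid Poisson$(\gamma)$ and the messages $\nu_{J_{al}}$ are iid with law $\hnu$. The conditional mean of this integral is therefore exactly $(\T_{\theta,d}\,\hnu)(f)$, which proves $(iii)$.
\end{proof}

\begin{proof}[Proof (Theorem \ref{thm:BP})]
By symmetry we can take $i=n$. Average $(i)$ over $d$, using $\E|\dn|\le\alpha\gamma$.
\end{proof}

\section{Proof of Theorem \ref{thm:Main} (density evolution)}\label{sec:DE}

\subsection{The fixed point equation at finite size}

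Fix $f\in\cL$, and define the defect
\[
\Delta_{\theta,f}(\rho)=\rho(f)-(\T_\theta\rho)(f)\in[-1,1]\,,
\]
abbreviated to $\Delta(\rho)$. We need two simple estimates.

First, couple the messages defining $\T_{\theta,d}\,\rho$ and $\T_{\theta,d}\,\rho'$ optimally, leaf by leaf. The two priors (\ref{eq:Prior}) are at distance at most $\sum_{a,l}\|\nu_{al}-\nu'_{al}\|$, which has mean $\gamma d\,\W(\rho,\rho')$. By (\ref{eq:Bayes2}),
\begin{equation}\label{eq:Lip}
\big|(\T_{\theta,d}\,\rho)(f)-(\T_{\theta,d}\,\rho')(f)\big|\le3\gamma d\;\W(\rho,\rho')\,.
\end{equation}
Averaging over $d$ shows that $\Delta$ is $(1+3\alpha\gamma^2)$-Lipschitz.

Second, the degrees $d_i=|\di|$ are iid Binomial$(m,\gamma/n)$. This law is within $C/n$ of Poisson$(\alpha\gamma)$, and it gives mass $b_d\le(\alpha\gamma)^d/d!$ to $d$. The empirical frequency of $d$ has variance at most $b_d/n$. Since $(\T_{\theta,d}\,\hmu)(f)\in[0,1]$ for every $d$,
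\begin{equation}\label{eq:Degrees}
\E\Big|\frac1n\sum_{i=1}^n(\T_{\theta,d_i}\hmu)(f)-(\T_\theta\hmu)(f)\Big|
\le\E\Big\|\frac1n\sum_{i=1}^n\delta_{d_i}-{\rm Poisson}(\alpha\gamma)\Big\|
\le\sum_{d\ge0}\sqrt{\frac{b_d}n}+\frac Cn\le\frac C{\sqrt n}\,.
\end{equation}

\begin{proof}[Proof (Theorem \ref{thm:Main}$(a)$)]
Write $\approx$ for equality up to an error of at most $C/\sqrt n$. Then
\begin{align*}
\E\{\Delta(\hmu)^2\}
&\approx\E\Big\{\Delta(\hmu)\;\frac1n\sum_{i=1}^n\big[f(\mu_i)-(\T_{\theta,d_i}\hmu)(f)\big]\Big\}\\
&=\E\Big\{\Delta(\hmu)\,\big[f(\mu_n)-(\T_{\theta,d_n}\hmu)(f)\big]\Big\}\\
&\approx\E\Big\{\Delta(\hnu)\,\big[f(\mu_n)-(\T_{\theta,d_n}\hnu)(f)\big]\Big\}\\
&\approx0\,.
\end{align*}
The first line follows from (\ref{eq:Degrees}). The second holds because the model, and $\hmu$, are invariant under relabeling of the variable nodes. In the third, (\ref{eq:Lip}) bounds the error by $C\,\E\{(1+d_n)\W(\hmu,\hnu)\}$. By Proposition \ref{propo:Cavity}$(ii)$, this is at most $C\,\E\{(1+d_n)^2\}/\sqrt n\le C/\sqrt n$. For the last line, condition on $\cC$, which determines $\theta$, $d_n$ and $\hnu$, and use Proposition \ref{propo:Cavity}$(iii)$.
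\end{proof}

\subsection{The large system limit}\label{sec:Limit}

We now regard $\theta$ as a fixed parameter again.

\begin{proof}[Proof (Theorem \ref{thm:Main}$(b)$)]
Choose a sequence $(f_l)_{l\ge1}$ that is dense in $\cL$ for the uniform norm, and let
\[
\Phi_\theta(\rho)=\sum_{l\ge1}2^{-l}\,\Delta_{\theta,f_l}(\rho)^2\,.
\]
This function is bounded and continuous on $\meas^2(\cX)$. Since Lipschitz functions determine a measure, it vanishes exactly at the fixed points of $\T_\theta$. By (\ref{eq:Rate}) and Fatou's lemma,
\[
\liminf_{n\in\cN}\E\,\Phi_\theta(\hmu^\theta)=0\qquad\mbox{for almost every }\theta\,.
\]
Fix such a $\theta$. As $\meas^2(\cX)$ is compact, there is an infinite set $\cN_\theta\subseteq\cN$ along which $\E\,\Phi_\theta(\hmu^\theta)\to0$ and the law of $\hmu^\theta$ converges weakly to some $S_\theta$. Then $\int\Phi_\theta\,\de S_\theta=0$, so $S_\theta$ is supported on the fixed points.

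By symmetry, the expectation in (\ref{eq:Main}) does not change if $i(1),\dots,i(k)$ are replaced by uniformly random distinct indices. Since $k$ iid uniform indices are distinct except with probability at most $k^2/(2n)$,
\[
\Big|\E\,\varphi\big(\mu^\theta_{i(1)},\dots,\mu^\theta_{i(k)}\big)-\E\int\varphi\;\de(\hmu^\theta)^{\otimes k}\Big|\le\frac{k^2}n\,\sup|\varphi|\,.
\]
The map $\rho\mapsto\int\varphi\,\de\rho^{\otimes k}$ is bounded and continuous, so letting $n\to\infty$ along $\cN_\theta$ gives (\ref{eq:Main}).
\end{proof}

\end{document}
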